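\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A short proof of the polygonal Weinstock inequality for polygons with many sides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng and Zhang proved that the regular $N$-gon maximizes the perimeter-normalized first Steklov eigenvalue among simple polygons with at most $N$ sides. We give a short proof for all sufficiently large $N$, in a stronger form: only the strictly convex vertices need to be counted. One argument treats convex and nonconvex polygons together, and it uses a single numerical inequality. The threshold for $N$ is not computed, and the finitely many values below it are not covered. The paper therefore does not reprove their theorem at full strength.
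\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Weinstock problem for polygons}
For a bounded Lipschitz domain $\Omega\subset\mathbb R^2$, let $\sigma_1(\Omega)$ be the first positive eigenvalue of the Steklov problem
\[
 \Delta v=0\ \text{ in }\Omega,\qquad \partial_\nu v=\sigma v\ \text{ on }\partial\Omega,
\]
and put $J(\Omega)=|\partial\Omega|\,\sigma_1(\Omega)$. Weinstock \cite{W} showed that disks maximize $J$ among simply connected domains. Oudet asked for the maximizer among polygons with a given number of sides. Cheng, Gui, Hu, Li and Yao \cite{CGHLY} determined the first eigenspace of the regular polygon $R_n$ and the asymptotics of $J(R_n)$. Luo and Xie \cite{LX} treated the fixed-area problem for five or more sides.

The perimeter problem was solved by Cheng and Zhang \cite{CZ}. They proved that a simple polygon $P$ with $p$ strictly convex vertices and $q$ reflex vertices satisfies
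\begin{equation}\label{eq:CZ}
 J(P)\le J\bigl(R_{p+\min(q,2)}\bigr),
\end{equation}
with equality only for regular polygons. Their proof has four cases for $q=0$, four for $q=1$, and one for $q\ge2$. Most of these rest on explicit numerical estimates.

\subsection{Main results}
Straight angles are not counted as vertices.

\begin{thm}\label{thm:main}
There is an integer $n_0$ with the following property. If $n\ge n_0$ and $P$ is a simple polygon with at most $n$ strictly convex vertices and any number of reflex vertices, then
\[
 J(P)\le J(R_n),
\]
with equality if and only if $P$ is similar to $R_n$.
\end{thm}

Taking $n=p+\min(q,2)$, and then $n=N$, gives the following.

\begin{cor}
Inequality \eqref{eq:CZ} holds whenever $p+\min(q,2)\ge n_0$, with equality if and only if $q=0$ and $P$ is similar to $R_p$. For every $N\ge n_0$, the regular $N$-gon is, up to similarity, the only maximizer of $J$ among simple polygons with at most $N$ sides.
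\end{cor}

\emph{This falls short of the full theorem of \cite{CZ}.} We do not prove \eqref{eq:CZ} when $p+\min(q,2)<n_0$. The argument is asymptotic, and we have not been able to extend it to small $n$. For those values \cite{CZ} remains the only complete proof known to us.

For $p\ge n_0$, on the other hand, Theorem~\ref{thm:main} improves \eqref{eq:CZ} to $J(P)\le J(R_p)$. For arbitrary $q$, this bound is obtained in \cite{CZ} up to an error $O(p^{-5})$, and exactly when the convex prevertices are equally spaced \cite[Theorems 1.4 and 1.5]{CZ}.

\subsection{Mechanisms of the proof}
Put $x=1/n$. No result of \cite{CZ} is assumed, but several of its ideas are used, as indicated below.

\medskip\noindent\emph{1. A boundary inequality.}
A nonnegative harmonic function vanishing at the convex prevertices yields a linear inequality for arc length. In its basic form this is a consequence of the phase identity \cite[Lemma 2.4]{CZ}. We prove a nonlinear version by the divergence theorem. It is combined with the duality estimate of \cite[Lemma 2.2]{CZ}.

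\medskip\noindent\emph{2. The choice of a Blaschke product.}
In disk coordinates, $R_n$ has a first eigenfunction $z\psi(z^n)$. Replacing $z^n$ by a Blaschke product $B$ of degree $n$ with $B(0)=0$ preserves its energy. This transplantation appears in \cite[Section 5]{CZ}, for one canonical $B$. See \cite{CP} for Blaschke products in Schwarz--Christoffel theory.

The new step is to choose the Clark weights \cite{Clark} of $B$ by the Knaster--Kuratowski--Mazurkiewicz lemma, so that an explicit nonnegative potential vanishes at every convex prevertex. The mean of this potential is exactly $\zeta(3)(x+x^2\delta)$, where $\delta\ge0$ measures the distance from $B$ to a monomial. The formula is a weighted Bergman norm of a sum of simple fractions, reminiscent of those in \cite{ABF}.

\medskip\noindent\emph{3. Two estimates.}
Suppose $J(P)\ge J(R_n)$. A first estimate gives $\delta\le0.9$. Because this is less than $1$, it controls $|B'|$ uniformly. The transplanted eigenfunction then gains a fixed multiple of $x^4\delta$, against errors $o(x^4\delta)$, and so $\delta=0$.

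\subsection{Organization of the paper and conventions}
Section~\ref{sec:disk} contains the two basic inequalities, and Section~\ref{sec:regular} describes $\psi$. Section~\ref{sec:B} constructs $B$. The two estimates occupy Sections~\ref{sec:apriori} and~\ref{sec:proof}.

We write $\av{\varphi}=\int_\T\varphi\,dm$, where $m$ is normalized Lebesgue measure on the unit circle. Let $\Lambda z^k=|k|z^k$, and set
\[
 \E(\varphi)=\sum_k|k|\,|\widehat\varphi(k)|^2,\qquad
 \|\varphi\|_*^2=\E(\varphi)+\|\varphi\|_2^2 .
\]
Thus $2\pi\E(\varphi)$ is the Dirichlet integral of the harmonic extension of $\varphi$. We use the standard product bounds
\begin{equation}\label{eq:product}
 \|\varphi\chi\|_*\le C\|\varphi\|_{H^1(\T)}\|\chi\|_*,\qquad
 \|\varphi\chi\|_*\le\|\varphi\|_\infty\|\chi\|_*+\|\chi\|_\infty\E(\varphi)^{1/2}.
\end{equation}
Throughout, $n$ is large and $Z=\zeta(3)$. All constants are absolute, and $o(1)$ refers to $n\to\infty$, uniformly in $P$.

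For $s=e^{i\phi}$ with $0\le\phi\le2\pi$, put
\[
 g_0(s)=\Re\Li_2(s)=\sum_{k\ge1}\frac{\cos k\phi}{k^2}=\zeta(2)-\frac{\phi(2\pi-\phi)}4,
 \qquad
 \Phi_0(s)=\sum_{k\ge1}\frac{1-\cos k\phi}{k^3}.
\]
Then $\Lambda\Phi_0=-g_0$, $\av{\Phi_0}=Z$, $\av{g_0^2}=\zeta(4)/2$, $\E(g_0)=Z/2$, and $\E(\Phi_0)=\zeta(5)/2$.

\section{Disk coordinates and a boundary inequality}\label{sec:disk}

\subsection{Balanced coordinates}
Let $P$ have at most $n$ strictly convex vertices. Pull normalized arc length back by a Riemann map to obtain a probability measure $\mu=\rho\,dm$, and write $\mu\varphi=\int\varphi\,d\mu$. As in \cite{W}, choose the map so that $\mu z=0$. By the Schwarz--Christoffel formula \cite{DT}, $\rho=|F|$ on $\T$, where
\[
 F(z)=\mathrm{const}\cdot\prod_\xi(1-\bar\xi z)^{-2b_\xi},\qquad \sum_\xi b_\xi=1.
\]
Here $0<b_\xi<\frac12$ at convex prevertices and $-\frac12<b_\xi<0$ at reflex ones. Fix $n$ distinct \emph{marked points} $\xi_1,\dots,\xi_n\in\T$ that include every convex prevertex and no reflex one.

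Put $d=2\pi/J(P)-1$. Conformal invariance turns the Rayleigh principle into
\begin{equation}\label{eq:rayleigh}
 \Var_\mu(V)\le(1+d)\,\E(V)\qquad\text{for all }V\in H^{1/2}(\T).
\end{equation}

\begin{lem}\label{lem:dual}
Every $\varphi\in H^{1/2}(\T)$ satisfies $|\mu\varphi-\av\varphi|^2\le d(1+d)\,\E(\varphi)$.
\end{lem}

\begin{proof}
After subtracting the mean, multiplying by a phase and taking the real part, we may assume that $\varphi$ is real and $\av\varphi=0$. Then $\E(z\varphi)=\E(\varphi)$ and $\E(z,z\varphi)=0$. The form $(1+d)\E-\Cov_\mu$ is positive semidefinite. Its values on $(z,z)$ and $(z,z\varphi)$ are $d$ and $-\mu\varphi$. Apply Cauchy--Schwarz.
\end{proof}

\subsection{Blaschke products at the marked points}
For a probability vector $t=(t_1,\dots,t_n)$, define $L$ and $B=B_t$ by
\begin{equation}\label{eq:defB}
 L(z)=-\sum_it_i\log(1-\bar\xi_iz),\qquad \frac B{1-B}=zL'.
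\end{equation}
Then
\[
 \frac{1+B}{1-B}=\sum_it_i\,\frac{\xi_i+z}{\xi_i-z}.
\]
So $B$ is a finite Blaschke product with $B(0)=0$, and $B=1$ exactly at those $\xi_i$ with $t_i>0$.

Suppose that all $t_i>0$, so that $B$ has degree $n$. Define the rational function
\[
 u=x\,zB'/B,
\]
which equals $|B'|/n$ on $\T$. Let $z_1(s),\dots,z_n(s)$ be the solutions of $B(z)=s$, and put $u_j=u(z_j)$. By Vieta's formula, $\prod_jz_j$ is a constant multiple of $s$. Logarithmic differentiation of this relation, and a change of variables on $\T$, give
\begin{equation}\label{eq:fibre}
 \sum_j\frac1{u_j}=n,\qquad \av{u\varphi}=x\Bigl\langle\sum_j\varphi(z_j)\Bigr\rangle .
\end{equation}
Hence, for functions $\chi$ on $\T$,
\begin{equation}\label{eq:push}
 \av{\chi(B)}=\av{u\chi(B)}=\av\chi.
\end{equation}
Since composition with $B$ preserves harmonicity, we also have $\Lambda(\chi(B))=nu\,(\Lambda\chi)(B)$ and $\E(\chi(B))=n\E(\chi)$.

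\subsection{The boundary inequality}

\begin{lem}\label{lem:boundary}
Assume all $t_i>0$. Let $v\in C^1(\overline\D)$ be nonnegative, harmonic, and zero at the marked points. Let $\Theta,\Psi\in C^1[0,\max v]$ satisfy
\[
 \Psi(0)=0,\qquad\Psi\ge0,\qquad\Theta'\le0,\qquad(\Psi'-\Theta)^2\le-4\Theta'\Psi .
\]
For $\beta\in\{0,x\}$, put $\varrho=|F|\,|1-B|^{2\beta}$. Then
\begin{equation}\label{eq:boundary}
 \bigl\langle\varrho\,\bigl[\Theta(v)\Lambda v+(1-n\beta u)\Psi(v)\bigr]\bigr\rangle\le0 .
\end{equation}
If $\Theta=1$, $\Psi(v)=v$ and $v\not\equiv0$, then equality forces $\varrho$ to be constant.
\end{lem}

\begin{proof}
The function $\log\varrho$ is harmonic in $\D$. With $a=\nabla\log\varrho$, the field $X=\Psi(v)\nabla\varrho-\Theta(v)\varrho\nabla v$ therefore satisfies
\[
 \operatorname{div}X=\varrho\bigl[\Psi|a|^2+(\Psi'-\Theta)\,a\cdot\nabla v-\Theta'|\nabla v|^2\bigr]\ge0 .
\]
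On $\T$, away from the marked points and prevertices, $\Re(zF'/F)=-1$ and $\partial_r\log|1-B|^2=nu$. So the outward component of $X$ is the negative of the integrand in \eqref{eq:boundary}.

It remains to check that the excluded points carry no flux. At distance $\varepsilon$ from a marked point we have $\Psi(v)=O(\varepsilon)$. The flux through the arc of radius $\varepsilon$ is thus $O(\varepsilon^{1-2b})$, where $b<\frac12$ is the weight at that point, or zero if it is not a prevertex. At a reflex prevertex the flux is $O(\varepsilon^{2|b|})$. Both tend to zero, and the divergence theorem gives \eqref{eq:boundary}. In the special case, $\operatorname{div}X=\varrho v|a|^2$.
\end{proof}

\section{The first eigenfunction of the regular polygon}\label{sec:regular}

Let $w(s)$ be the probability density proportional to $|1-s|^{-2x}$. The boundary density of $R_n$ is $w(z^n)$. Put $\lambda=2\pi/J(R_n)$. We quote three facts from \cite[Lemma 3.1 and Theorems 1.2, 1.3]{CGHLY}:
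\begin{itemize}
\item The Fourier coefficients $r_k=r_{-k}$ of $w$ satisfy $r_0=1$ and $r_{k+1}/r_k=(k+x)/(k+1-x)$ for $k\ge0$.
\item $R_n$ has a complex first eigenfunction of the form $z\psi(z^n)$.
\item As $n\to\infty$,
\begin{equation}\label{eq:dn}
 \lambda-1=2Zx^3+8\zeta(4)x^4+O(x^5).
\end{equation}
\end{itemize}
Write $\psi=\sum_kc_ks^k$ and $\ell_k=|1+nk|$. The eigenvalue equation reads
\begin{equation}\label{eq:eigen}
 \lambda\ell_kc_k=\widehat{w\psi}(k)=\sum_jr_{k-j}c_j .
\end{equation}
Replacing each $c_k$ by $|c_k|$ does not decrease the quotient $\av{|\psi|^2w}/\sum\ell_k|c_k|^2$. We may therefore take all $c_k\ge0$. Normalize $\av{|\psi|^2w}=1$, and set
\[
 g=\frac{|\psi|^2-1}{4x^2},\qquad\text{so that }\av{gw}=0 .
\]

\begin{lem}\label{lem:regular}
\textup{(i)} We have $c_0=1+O(x^3)$, $\|\psi-c_0\|_{H^1}=O(x^2)$, and $g\to g_0$ in $H^1(\T)$.

\textup{(ii)} We have $gw=\sum_{k\ge1}\gamma_k\cos k\phi$ with $\gamma_k\ge\kappa/k^2$, where $\kappa=\kappa_n\to1$.

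\textup{(iii)} We have $\|w-1\|_2=O(x)$, $\|1/w\|_\infty=O(1)$, and $\|1/w-1\|_*=o(1)$.
\end{lem}

\begin{proof}
By dominated convergence, $(w-1)/x\to-2\log|1-s|$ in $L^2$. The Dirichlet integral of $|1-s|^{2x}$ over $\D$ is $O(x)$. These facts give (iii).

Since $w,\psi\in L^4$, equation \eqref{eq:eigen} gives $\psi\in H^1(\T)$. For $k\ne0$, it says that $(\lambda\ell_k-1)c_k$ is the $k$-th Fourier coefficient of $(w-1)\psi$. Also $(\lambda\ell_k-1)/(n|k|)\to1$ uniformly in $k\neq0$. Hence
\[
 \|\psi'\|_2\le Cx^2\|\psi\|_\infty\le Cx^2(c_0+\|\psi'\|_2),
\]
and so $\|\psi-c_0\|_{H^1}\le Cx^2c_0$. The normalization now gives $c_0=1+O(x^3)$. Consequently $(w-1)\psi/x\to\sum_{k\ne0}s^k/|k|$ in $L^2$, and $(\psi-c_0)/x^2\to2g_0$ in $H^1$. Since $H^1(\T)$ is an algebra, (i) follows.

For (ii), write
\[
 |\psi|^2-1=2\sum_{j\ge1}e_j(\cos j\phi-r_j),\qquad e_j=\sum_kc_kc_{k+j}\ge0 .
\]
The coefficient of $\cos k\phi$ in $(\cos j\phi-r_j)w$ is $a_{jk}=r_{j-k}+r_{j+k}-2r_jr_k$. As observed in \cite[Lemma 5.1]{CZ}, it is nonnegative: the sequence $(r_k)_{k\ge0}$ is decreasing and log-convex, so both $r_{j-k}$ and $r_{j+k}$ are at least $r_jr_k$. Moreover $a_{kk}\ge1-2r_1^2$.

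The recurrence gives $r_k\ge x/k$ for $k\ge1$. Thus \eqref{eq:eigen} yields
\[
 e_k\ge c_0(c_k+c_{-k})\ge\frac{c_0^2r_k}{\lambda}\Bigl(\frac1{\ell_k}+\frac1{\ell_{-k}}\Bigr)\ge\frac{2c_0^2x^2}{\lambda k^2}.
\]
Since $\gamma_k\ge e_ka_{kk}/(2x^2)$, we may take $\kappa=c_0^2(1-2r_1^2)/\lambda$.
\end{proof}

\section{The Blaschke product and its defect}\label{sec:B}

\subsection{Choice of the weights}

\begin{lem}\label{lem:kkm}
There are weights $t_i>0$ and a nonnegative harmonic function $f\in C^1(\overline\D)$ such that, with $B=B_t$,
\[
 \Lambda f=-g_0(B),\qquad f(\xi_1)=\dots=f(\xi_n)=0 .
\]
\end{lem}

\begin{proof}
For $t$ in the closed simplex, put
\[
 U_t(z)=\Re\int_0^z\Li_2\bigl(B_t(y)\bigr)\,\frac{dy}y .
\]
On $\T$ we have $\Lambda U_t=g_0(B_t)$ and $\partial_\theta U_t=-\Im\Li_2(B_t)$. The function $\Im\Li_2(e^{i\phi})$ is positive on $(0,\pi)$ and negative on $(\pi,2\pi)$. So $U_t$ can attain its maximum on $\T$ only where $B_t=1$, that is, at a point $\xi_i$ with $t_i>0$.

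By bounded convergence, $t\mapsto g_0(B_t)$ is continuous into $L^2$. Hence $t\mapsto U_t$ is continuous into $C(\T)$, and the sets
\[
 A_i=\{t:U_t(\xi_i)=\max U_t\}
\]
are closed. Every $t$ lies in some $A_i$ with $t_i>0$. The lemma of Knaster, Kuratowski and Mazurkiewicz \cite{KKM} states that closed subsets of a simplex with this covering property have a common point $t$. At that point every $\xi_i$ maximizes $U_t$, so every $t_i$ is positive. Take $f=\max U_t-U_t$.
\end{proof}

\subsection{The defect}
Fix this $B$ and $f$, and put $h=f-x\Phi_0(B)$. Define
\[
 K(s)=\frac{(1-s)\Li_2(s)}s=1-\sum_{k\ge1}\Bigl(\frac1{k^2}-\frac1{(k+1)^2}\Bigr)s^k .
\]
Since $|1-K|<1$ in $\D$, we have $|K|^2<2\Re K$. With $dA$ denoting area measure, set
\[
 d\nu=\frac{\Re K(s)}{\pi Z\,|1-s|^2}\,dA(s),\qquad
 \delta=\int_\D\sum_j\Bigl|\frac1{u_j}-1\Bigr|^2d\nu .
\]

\begin{lem}\label{lem:defect}
The measure $\nu$ is a probability measure. Moreover $0\le f\le2Z$, and
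\[
 \av f=Z(x+x^2\delta),\qquad \av{(1-u)h}=Zx^2\delta,\qquad \E(h)\le Zx^2\delta .
\]
\end{lem}

\begin{proof}
We have $\av f=\max U_t=\sum_it_iU_t(\xi_i)$, and $-2\log|z-\xi|$ is the kernel of $\Lambda^{-1}$. Therefore
\[
 \av f=\av{g_0(B)\,2\Re L}=\Re\av{\Li_2(B)\,\overline L}
 =\frac1\pi\Re\int_\D\frac{\Li_2(B)}z\,\overline{L'}\,dA .
\]
By \eqref{eq:defB}, $\Li_2(B)/z=K(B)L'$ and $L'=xB'/\bigl(u(1-B)\bigr)$. Substituting $s=B(z)$ gives
\[
 \av f=\frac1\pi\int_\D\Re K(B)\,|L'|^2\,dA=Zx^2\int_\D\sum_j|u_j|^{-2}\,d\nu .
\]
The same computation with $B(z)=z$ and $L=-\log(1-z)$ shows that $\nu(\D)=1$. By \eqref{eq:fibre}, $\sum|u_j|^{-2}=n+\sum|1/u_j-1|^2$. This proves the formula for $\av f$.

On $\T$, the functions $\sum_jf(z_j(s))$ and $\Phi_0(s)$ both vanish at $s=1$. By \eqref{eq:fibre}, both have $\phi$-derivative $\Im\Li_2(s)$. So they coincide. This gives $f\le2Z$ and $\av{uf}=Zx$. By \eqref{eq:push},
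\[
 \av{(1-u)h}=\av{(1-u)f}=Zx^2\delta .
\]

Finally, $h$ is the real part of a holomorphic function with derivative $(u-1)K(B)L'$. Hence
\[
 \E(h)=\frac{x^2}{2\pi}\int_\D\frac{|K|^2}{|1-s|^2}\sum_j\Bigl|1-\frac1{u_j}\Bigr|^2dA\le Zx^2\delta .\qedhere
\]
\end{proof}

\subsection{Consequences of a defect below one}

\begin{lem}\label{lem:small}
If $\delta\le0.9$, then $\|1-u\|_\infty^2\le C\delta$ on $\T$. Moreover, for functions $\chi$ on $\T$,
\[
 \av{(1-u)^2|\chi(B)|}\le Cx\delta\,\|\chi\|_1,\qquad
 \|(1-u)\chi(B)\|_*^2\le C\delta\,\|\chi\|_*^2 .
\]
\end{lem}

\begin{proof}
The function $y=B(1-u)=B-xzB'$ is holomorphic on $\overline\D$. For $k=1,2$ put
\[
 S_k(s)=\sum_j(u_j-1)^k .
\]
Then $s^kS_k=\sum_j(-y(z_j))^k$ is holomorphic in $\D$ and continuous on $\overline\D$, while $S_k$ is real on $\T$. So $S_k$ is a Laurent polynomial of degree at most $k$. By \eqref{eq:fibre},
\[
 S_1=\sum_ju_j\Bigl(\frac1{u_j}-1\Bigr)^2,\qquad
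 S_2=\sum_ju_j^2\Bigl(\frac1{u_j}-1\Bigr)^2 .
\]
Markov's inequality gives a set of $\nu$-measure at least $0.05$ on which
\[
 \sum_j|1/u_j-1|^2\le\delta/0.95\le18/19 .
\]
On this set $|u_j|\le40$, and therefore $|s^2S_k|\le C\delta$.

Now $s^2S_k$ is a polynomial of degree at most $4$, and $\nu$ has no atoms. By compactness, a bound for such a polynomial on a set of $\nu$-measure $0.05$ implies the same bound, up to a constant, on $\overline\D$. Thus
\begin{equation}\label{eq:S}
 0\le S_1,S_2\le C\delta\quad\text{on }\T .
\end{equation}
This bounds $\|1-u\|_\infty$. By \eqref{eq:fibre}, $\av{(1-u)^2|\chi(B)|}=x\av{S_1|\chi|}$, which proves the second claim and the $L^2$ part of the third.

For the energy, it suffices to treat trigonometric polynomials $\chi$. Let $\chi_1$ and $\chi_2$ be the harmonic extensions of $\bar s\chi$ and $|\chi|^2$, so that $|\chi_1|^2\le\chi_2$. Extend $(1-u)\chi(B)$ to $\D$ by $y\,\chi_1(B)$. Since $2|\nabla y|^2=\Delta|y|^2$,
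\[
 \E\bigl((1-u)\chi(B)\bigr)\le
 \frac1\pi\int_\D\sum_j|y(z_j)|^2\,|\nabla\chi_1|^2\,dA
 +\frac1{2\pi}\int_\D\chi_2(B)\,\Delta|y|^2\,dA .
\]
The function $\sum_j|y(z_j)|^2$ is subharmonic with boundary values $S_2$. So the first term is at most $C\delta\|\chi\|_*^2$.

On $\T$ we have $\partial_r|y|^2=2nu|y|^2$, because $u$ is real there. Green's formula and \eqref{eq:fibre} turn the second term into $\av{|\chi|^2(2S_2-\Lambda S_2)}$. This is at most $C\delta\|\chi\|_2^2$, by \eqref{eq:S} and because $S_2$ has degree at most two.
\end{proof}

\section{The defect is less than one}\label{sec:apriori}

\begin{prop}\label{prop:apriori}
If $n$ is sufficiently large and $J(P)\ge J(R_n)$, then $\delta\le0.9$.
\end{prop}

\begin{proof}
We estimate $\mu[g_0(B)]$ from both sides. The hypothesis says that $1+d\le\lambda$, so $d=O(x^3)$. By Lemma~\ref{lem:dual}, every fixed Lipschitz function $\chi$ satisfies
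\begin{equation}\label{eq:weak}
 \mu[\chi(B)]=\av\chi+O(x).
\end{equation}
Also, by Lemma~\ref{lem:defect},
\begin{equation}\label{eq:Ef}
 \E(f)^{1/2}\le\sqrt{x\zeta(5)/2}+x\sqrt{Z\delta}.
\end{equation}

\emph{Lower bound.} Apply Lemma~\ref{lem:boundary} with $\beta=0$, $v=f$, and
\[
 \Theta(v)=1-2xv,\qquad\Psi(v)=v+\tfrac43\sqrt{2x}\,v^{3/2}.
\]
With $\tau=\sqrt{2xv}$, the condition of that lemma reads $(2\tau+\tau^2)^2\le4\tau^2+\frac{16}3\tau^3$. This holds for $\tau\le\frac43$, and hence for large $n$, since $f\le2Z$. We obtain
\[
 \mu[g_0(B)]\ge\mu\bigl[f+2xf\,g_0(B)+\tfrac43\sqrt{2x}\,f^{3/2}\bigr].
\]
Put $\Pi=\zeta(2)-g_0=\phi(2\pi-\phi)/4\ge0$, so that $\av{\Pi^3}=\pi^6/140$. Young's inequality gives
\[
 \tfrac43\sqrt{2x}\,f^{3/2}\ge2x\,\Pi(B)f-\tfrac13x^2\,\Pi(B)^3 .
\]
Using \eqref{eq:weak}, we find
\[
 \mu[g_0(B)]\ge\bigl(1+2\zeta(2)x\bigr)\,\mu f-\frac{\pi^6}{420}x^2+O(x^3).
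\]
Bound $\mu f$ from below by Lemmas~\ref{lem:dual} and~\ref{lem:defect}, together with \eqref{eq:dn} and \eqref{eq:Ef}. The result is
\begin{equation}\label{eq:lower}
 \mu[g_0(B)]\ge Zx+x^2\Bigl(Z\delta+2\zeta(2)Z-\sqrt{Z\zeta(5)}-\frac{\pi^6}{420}\Bigr)
 -O\bigl(x^3+x^{5/2}\sqrt\delta\bigr).
\end{equation}

\emph{Upper bound.} Test \eqref{eq:rayleigh} with $V=z\bigl(1+2x^2g_0(B)\bigr)$, whose energy is $1+2Zx^3$. By \eqref{eq:weak},
\[
 \mu|V|^2=1+4x^2\mu[g_0(B)]+2\zeta(4)x^4+O(x^5).
\]
Next, $|\av{zg_0(B)}|=|\widehat f(-1)|\le\E(f)^{1/2}$. Lemma~\ref{lem:dual}, \eqref{eq:Ef} and $\mu z=0$ then give $|\mu V|^2=O(x^5+x^6\delta)$. With \eqref{eq:dn}, we conclude that
\begin{equation}\label{eq:upper}
 \mu[g_0(B)]\le Zx+\tfrac32\zeta(4)x^2+O(x^3+x^4\delta).
\end{equation}

Comparing \eqref{eq:lower} with \eqref{eq:upper} gives $Z\delta\le A+O(x+\sqrt{x\delta}+x^2\delta)$, where
\begin{align*}
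 A&=\tfrac32\zeta(4)+\sqrt{\zeta(3)\zeta(5)}+\frac{\pi^6}{420}-2\zeta(2)\zeta(3)\\
 &<1.624+1.117+2.290-3.954=1.077<0.9\,\zeta(3).
\end{align*}
Thus $\delta\le A/Z+o(1)$, and $\delta\le0.9$ for large $n$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $n$ is large and $J(P)\ge J(R_n)$. We must show that $P$ is similar to $R_n$. By Proposition~\ref{prop:apriori}, Lemma~\ref{lem:small} applies. The function $f\ge0$ has mean $O(x)$ and is Lipschitz on $\T$ with constant $\zeta(2)$. Hence
\begin{equation}\label{eq:hsup}
 \|h\|_\infty=O(\sqrt x).
\end{equation}

\medskip\noindent\emph{Step 1: a lower bound for $\mu[g(B)]$.}
Put $\Phi=\sum_{k\ge1}\gamma_k(1-\cos k\phi)/k$. Then $\Lambda\Phi=-gw$ and $\|\Phi\|_{H^1}=O(1)$. By Lemma~\ref{lem:regular}(ii), the function
\[
 f_*=x\Phi(B)+\kappa h=\kappa f+x\sum_{k\ge1}\Bigl(\frac{\gamma_k}k-\frac\kappa{k^3}\Bigr)\bigl(1-\Re B^k\bigr)
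\]
is a combination of $f$ and the functions $1-\Re B^k$, with nonnegative coefficients.

Apply Lemma~\ref{lem:boundary} to each of them, with $\beta=x$, $\Theta=1$ and $\Psi(v)=v$, and add the resulting inequalities. To justify the summation, note that the Fourier series of $gw$ converges in $L^a$ for $1<a<n/2$. Since every $b_\xi<\frac12$, the density $\varrho$ lies in the dual space when $a$ is close to $n/2$.

Here $\varrho$ is a constant multiple of $\rho/w(B)$, and
\[
 \Lambda f_*=-u\,(gw)(B)-\kappa(1-u)\,g_0(B).
\]
The sum of the inequalities is therefore
\begin{equation}\label{eq:certificate}
 \mu[g(B)]\ge\mu\varphi,
\end{equation}
where
\[
 \varphi=(1-u)\Bigl[\chi(B)+\frac{\kappa h}{w(B)}\Bigr],\qquad
 \chi=g-\frac{\kappa g_0}w+\frac{x\Phi}w .
\]
Lemma~\ref{lem:regular} and \eqref{eq:product} give $\|\chi\|_*=o(1)$. By \eqref{eq:push} and Lemma~\ref{lem:defect},
\begin{equation}\label{eq:gain}
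 \av{\varphi\,w(B)}=\kappa\av{(1-u)h}=\kappa Zx^2\delta .
\end{equation}

\medskip\noindent\emph{Step 2: the transplanted eigenfunction.}
Let $T=z\psi(B)$. Since $B(0)=0$, the function $zB^k$ extends holomorphically for $k\ge0$ and antiholomorphically for $k<0$. Thus
\[
 \Lambda(zB^k)=\bigl[u\ell_k\pm(1-u)\bigr]zB^k,
\]
with the plus sign for $k\ge0$ and the minus sign for $k<0$. Put $\psi^\sharp=\sum_k\pm c_ks^k$, with the same signs. Then \eqref{eq:eigen} gives
\[
 \lambda\Lambda T=\rho_*T,\qquad
 \rho_*=w(B)+(1-u)\,\omega(B),\qquad
 \omega=\lambda\psi^\sharp/\psi-w .
\]
Lemma~\ref{lem:regular} shows that $\|\omega\|_2=O(x)$. By \eqref{eq:push}, $\lambda\E(T)=\av{|\psi|^2w}=1$.

The hypothesis $1+d\le\lambda$ makes the form $\Q=\lambda\E-\Cov_\mu$ positive semidefinite. Put $\eta=\Q(T,T)^{1/2}+|\mu T|$. Since $\Q(T,T)=|\mu T|^2-4x^2\mu[g(B)]$,
\begin{equation}\label{eq:eta}
 \eta^2+8x^2\mu[g(B)]\le4|\mu T|^2 .
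\end{equation}
For $V\in H^{1/2}(\T)$ we have
\[
 \Q(T,V)=\av{\rho_*T\overline V}-\mu(T\overline V)+\mu T\,\overline{\mu V}.
\]
Cauchy--Schwarz for $\Q$, with Lemma~\ref{lem:dual} to bound $\mu V$, gives
\begin{equation}\label{eq:residual}
 \bigl|\mu(T\overline V)-\av{\rho_*T\overline V}\bigr|\le C\eta\,\|V\|_* .
\end{equation}

\medskip\noindent\emph{Step 3: the two error terms.}
First take $\overline V=1-c_0/\psi(B)$. Then $\|V\|_*^2=O(x^3)$ and $T\overline V=z(\psi(B)-c_0)$. In particular, $\mu(T\overline V)=\mu T$.

The average $\av{zB^k}$ equals $\overline{B'(0)}$ for $k=-1$ and vanishes for every other integer $k$. The function $y=B(1-u)$ has $y'(0)=(1-x)B'(0)$. By Lemma~\ref{lem:small},
\[
 |B'(0)|\le2\|1-u\|_2=O(\sqrt{x\delta}).
\]
Since $\|\psi-c_0\|_\infty=O(x^2)$, it follows that $\av{\rho_*T\overline V}=O(x^2\sqrt{x\delta})$. So \eqref{eq:residual} yields
\begin{equation}\label{eq:mean}
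 |\mu T|^2\le Cx^5\delta+Cx^3\eta^2 .
\end{equation}

Next take $\overline V=\varphi/T$. We have $\|\chi/\psi\|_*=o(1)$, while $1/(w\psi)$ is bounded both uniformly and in $\|\cdot\|_*$. By \eqref{eq:product}, \eqref{eq:hsup} and Lemmas~\ref{lem:defect} and~\ref{lem:small},
\[
 \|V\|_*\le C\sqrt\delta\,\bigl(\|\chi/\psi\|_*+\|h\|_\infty+\E(h)^{1/2}\bigr)=o(1)\sqrt\delta .
\]
Lemma~\ref{lem:small} also gives
\[
 \bigl|\av{\varphi\,(1-u)\,\omega(B)}\bigr|
 \le Cx\delta\,\bigl(\|\chi\|_2+\|h\|_\infty\bigr)\|\omega\|_2=o(1)\,x^2\delta .
\]
Together with \eqref{eq:gain} and \eqref{eq:residual}, these bounds show that
\begin{equation}\label{eq:phi}
 \mu\varphi\ge\bigl(Z-o(1)\bigr)x^2\delta-o(1)\,\eta\sqrt\delta .
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
Insert \eqref{eq:certificate}, \eqref{eq:mean} and \eqref{eq:phi} into \eqref{eq:eta}:
\[
 \eta^2+8Zx^4\delta\le o(1)\,\bigl(\eta^2+x^4\delta\bigr).
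\]
For large $n$ this forces $\eta=\delta=0$.

Then $u\equiv1$, so $B=\alpha z^n$ with $|\alpha|=1$. Also $\varphi=0$ and $\mu[g(B)]=0$, so equality holds in \eqref{eq:certificate}. In particular, it holds in Lemma~\ref{lem:boundary} for $v=f$. Hence $|F|\,|1-\alpha z^n|^{2/n}$ is constant in $\D$. Thus $F$ is a multiple of $(1-\alpha z^n)^{-2/n}$, and $P$ is similar to $R_n$.
\end{proof}

\section*{Statement on the use of AI tools}
This paper was written by an AI system. No computer calculation enters the proofs.

\end{document}
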